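\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\I}{\mathbb{I}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cC}{\mathcal{C}}

\title{On Exactly Unbiased Estimation of Selected Normal Means with Unknown Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of normal means that have been selected using the same data. When selection is based on sample means or $z$-statistics, it is known that no unbiased estimator exists. We show that the answer reverses for $t$-statistics. Under a mild condition at the origin, every rule based on $t$-statistics admits an explicit unbiased estimator, with no second sample, prior or tuning parameter. Among monotone rules, we characterize all those that admit one. For top-$K$ and step-down selection with $k$ degrees of freedom, the mean squared error is at most $2k+3$ times that of an independent replication of the selected units, whatever the means and variances. For a fixed cutoff, the estimator is asymptotically minimax among all estimators. We also obtain an unbiased risk estimate that requires no continuity.
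\end{abstract}

{\bf Keywords: winner's curse, selection bias, Stein's identity, compound decision.}

\section{Introduction}\label{sec:intro}

Estimation of the mean of a selected population has been studied since the 1960s (\citealp{Putter1968}). The problem arises whenever many effects are screened and only the most significant are reported, as in gene expression studies. The reported effects tend to be too large, a phenomenon known as the winner's curse.

The basic results for normal means are negative. \cite{Putter1968} showed that the mean of the population with the larger sample mean has no unbiased estimator; see also \cite{Vellaisamy2009}. Building on \cite{Stefanski1989}, \cite{Chen2025} gave the analogous statement for the total effect of the units exceeding a threshold, when the variances are known. The situation is better in some other families. The $u,v$ method of \cite{Robbins1988} estimates sums of selected Poisson means without bias (\citealp{RobbinsZhang2000, Zhang2005}), and selected exponential and gamma scale parameters also have unbiased estimators (\citealp{Sackrowitz1984, Vellaisamy1988}).

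There have been three main ways around the obstacle in the normal case. The first is to collect a second sample (\citealp{Cohen1989, Robertson2019}) or to randomize the selection (\citealp{Tian2018}). The second is to assume that the means are drawn from a prior (\citealp{Efron2011}). The third is to accept some bias (\citealp{Venter1988, Simon2013}). The sharpest published result of the third kind that we know is due to \cite{Chen2025}. For $N$ units with known variances, their kernel estimator of the expected total selected effect has mean squared error of order $N(\log N)^{1/2}$, which is minimax in their model. Maximizing it gives selection rules whose regret is optimal up to logarithmic factors.

In practice the variances are unknown, and units are selected by $t$-statistics. As far as we know, it has remained open whether unbiased estimation from a single sample is possible in this case and, more generally, for which selection rules. In this work, we answer the question for rules based on $t$-statistics and for all monotone rules. Our main tool is a version of the identity of \cite{Stein1981} with no derivative in it. To derive it, we replace multiplication by the unknown variance with an integral over the sample variance. This device is the integrated form of the chi-square identity of \cite{EfronMorris1976}. \cite{KwonZhao2023} used its dual form to write posterior moments of a variance as tail integrals, and \cite{ZhaoSugasawa2026} and \cite{Torres2026} gave related formulas for the posterior mean with unknown variances. We observe that, for a function of the $t$-statistic, this integral cancels the derivative in Stein's identity exactly.

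Section \ref{sec:est} gives the estimator and the characterization. Section \ref{sec:theory} shows that unbiasedness comes with optimal accuracy. The bounds there are non-asymptotic, have no logarithmic factor and place no restriction on the parameters. They scale with the expected number of discoveries rather than with $N$.

\section{Unbiased Estimator for Selected Means}\label{sec:est}

For $i=1,\ldots,N$, we observe $D_i=(X_i,s_i^2)$, where
\begin{equation}\label{eq:model}
X_i\sim N(\theta_i,\sigma_i^2),\qquad s_i^2\sim\sigma_i^2\chi_k^2/k,
\end{equation}
and all $2N$ variables are independent. The degrees of freedom $k\ge1$ are known. The parameters $\theta_i\in\mathbb R$ and $\sigma_i>0$ are fixed, unknown and unrelated. Write $t_i=X_i/s_i$, and let the subscript $-i$ denote all units other than $i$.

A rule is a collection $h_1,\ldots,h_N$ of bounded measurable functions of the data. Our target is
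\[
W=\sum_{i=1}^N h_i\theta_i .
\]
If $h_i$ indicates that unit $i$ is selected, then $W$ is the total selected effect. Other choices give the average selected effect or the effect of the unit with a given rank. An estimator $\hat W$ is unbiased if it is integrable and $E(\hat W-W)=0$ for all parameter values.

We start with rules that depend on the data through $(t_1,\ldots,t_N)$ only. Define
\begin{equation}\label{eq:hbar}
\bar h_i=k\int_1^\infty h_i(ut_i,t_{-i})\,u^{-k-1}\,du .
\end{equation}
This is the average weight that unit $i$ would receive if its $t$-statistic were multiplied by a Pareto variable. Let
\[
J_i=\int_{-1}^1|h_i(u,t_{-i})-h_i(0,t_{-i})|\,\frac{du}{|u|}.
\]

\begin{theorem}\label{thm:t}
Assume Model (\ref{eq:model}), and let the rule depend only on the $t$-statistics. If $EJ_i<\infty$ for all $i$ and all parameter values, then
\begin{equation}\label{eq:What}
\hat W=\sum_{i=1}^N\left\{X_ih_i-\frac{ks_i}{t_i}(\bar h_i-h_i)\right\}
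\end{equation}
is unbiased for $W$. Up to null sets, it is the only unbiased estimator based on $D_1,\ldots,D_N$.
\end{theorem}

Since the $D_i$ are sufficient, (\ref{eq:What}) also has the smallest mean squared error among unbiased estimators computed from the underlying normal samples.

The condition concerns only the behaviour of the rule near $t_i=0$. It holds whenever $h_i$ is constant in $t_i$ on a fixed neighbourhood of zero. This covers two-sided Bonferroni, Holm and Benjamini--Hochberg selection at any level below one. It also holds for the $K<N$ largest values of $t_i$ or of $|t_i|$, and for the unit of any given rank. In those cases $h_i$ is constant for $|t_i|<\min_{j\ne i}|t_j|$, and $E\log^+(1/|t_j|)<\infty$ because $t_j$ has a bounded density. In particular, the selection bias at each rank, which \cite{Simon2013} approximate by the bootstrap for $z$-statistics, has an exactly unbiased estimator under ranking by $t$-statistics.

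The same operator gives an unbiased risk estimate, with no condition at the origin.

\begin{theorem}\label{thm:sure}
Assume Model (\ref{eq:model}), and let $\hat\theta_i=X_ih_i(t_1,\ldots,t_N)$ with $h_i$ bounded and measurable. Then
\[
E\sum_{i=1}^N(\hat\theta_i-\theta_i)^2
=E\sum_{i=1}^N\left[(\hat\theta_i-X_i)^2+s_i^2\{2(k+1)\bar h_i-2kh_i-1\}\right].
\]
\end{theorem}

Stein's formula requires weak differentiability, and discontinuous estimators produce boundary terms that it omits (\citealp{Tibshirani2015, Mikkelsen2018}). Theorem \ref{thm:sure} applies directly to hard thresholding of $t$-statistics, even when the threshold is chosen from those statistics by an arbitrary algorithm.

Next, we allow the rule to use all the data. Write $h_i=h_i(X_i,s_i^2,D_{-i})$, and call the rule monotone if each $h_i$ is nondecreasing in its first argument. Define
\begin{align*}
H_i(x,d)&=\int_0^\infty h_i(x,w,d)\,e^{-w}\,dw,\\
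G_i(x,v,d)&=\frac k2\,v^{1-k/2}\int_0^v h_i(x,w,d)\,w^{k/2-1}\,dw .
\end{align*}

\begin{theorem}\label{thm:iff}
Assume Model (\ref{eq:model}) and a monotone rule. An unbiased estimator of $W$ exists if and only if, for each $i$ and almost every $d$, the function $x\mapsto H_i(x,d)$ is absolutely continuous. It is then unique and equals
\[
\sum_{i=1}^N\{X_ih_i-\partial_xG_i(X_i,s_i^2,D_{-i})\}.
\]
\end{theorem}

Suppose that unit $i$ is selected when $X_i\ge\tau_i(s_i^2,D_{-i})$. The condition says that, given the other units, the law of the threshold has no singular part on $\mathbb R$. The unit's own sample variance must therefore blur its threshold.

This is so for the moderated $t$-statistic of \cite{Smyth2004} with fixed hyperparameters, where $\tau_i=c(a+bs_i^2)^{1/2}$ with $b,c>0$. It fails for ranking by $X_i$, which recovers the classical negative result. It also fails for $\tau_i=\max(\kappa,cs_i)$ with $\kappa>0$, so adding a minimum fold change to a $t$-test destroys unbiased estimability. Finally, it fails for $\tau_i=0$, so some condition at the origin is needed in Theorem \ref{thm:t}.

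\section{Theoretical Properties}\label{sec:theory}

We now study accuracy under two-sided selection. For a cutoff $c\ge1$, let $\cC(c)=\{i:|t_i|\ge c\}$. The total effect of the discoveries, each taken in its reported direction, is
\[
W(c)=\sum_{i\in\cC(c)}\sgn(X_i)\,\theta_i .
\]
Formula (\ref{eq:What}) becomes
\begin{equation}\label{eq:Wc}
\hat W(c)=\sum_{i\in\cC(c)}|X_i|-\frac kc\sum_{i\notin\cC(c)}s_i\left(\frac{|t_i|}{c}\right)^{k-1}.
\end{equation}
The bias of the discoveries is thus estimated from the units that were not selected. Write $\hat W(c)-W(c)=\sum_i\xi_i(c)$, where $\xi_i(c)$ is the contribution of unit $i$.

Our benchmark is a replication study that draws a fresh copy of $X_i$ for each selected unit. Its estimate of $W(c)$ has mean squared error $E\sum_{i\in\cC(c)}\sigma_i^2$.

The cutoff may depend on $a=(|t_1|,\ldots,|t_N|)$. A measurable function $\hat c:[0,\infty)^N\to[1,\infty)$ is called a \emph{step-down cutoff} if its value does not change when the coordinates strictly below $\hat c(a)$ are replaced by any values strictly below $\hat c(a)$. There are three main examples.
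\begin{enumerate}
\item[(i)] Any constant $c\ge1$.
\item[(ii)] The maximum of $1$ and the $K$-th largest $|t_i|$.
\item[(iii)] For a step-down test with critical values $\lambda_1\ge\cdots\ge\lambda_N=\lambda_{N+1}\ge1$ that makes $R$ rejections, the value $\lambda_{R+1}$. This includes Holm's procedure at the usual levels.
\end{enumerate}

\begin{theorem}\label{thm:mse}
Assume Model (\ref{eq:model}), and let $\hat c$ be a step-down cutoff. Then $\xi_1(\hat c),\ldots,\xi_N(\hat c)$ have mean zero and are uncorrelated. For all parameter values,
\[
E\{\hat W(\hat c)-W(\hat c)\}^2\le(2k+3)\,E\sum_{i\in\cC(\hat c)}\sigma_i^2 .
\]
\end{theorem}

The bound does not deteriorate as selection becomes more extreme. For example, the total effect of the top $K$ units is estimated with mean squared error at most $(2k+3)K\max_i\sigma_i^2$, however large $N$ is. The vanishing of the covariances parallels a property of priority sampling (\citealp{Duffield2007}), and our proof uses a similar leave-two-out threshold.

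We next show that allowing bias cannot improve the worst case asymptotically. For a fixed $c\ge1$, define
\[
M_N(c)=\inf_{\tilde W}\ \sup_{\theta,\sigma}\ \frac{E\{\tilde W-W(c)\}^2}{E\sum_{i\in\cC(c)}\sigma_i^2},
\qquad
M(c)=\sup_{\theta_1,\sigma_1}\frac{E\xi_1(c)^2}{\sigma_1^2P(|t_1|\ge c)},
\]
where the infimum is over all estimators. For every $N$, the worst-case ratio of $\hat W(c)$ is $M(c)$. Hence $M_N(c)\le M(c)$.

\begin{theorem}\label{thm:minimax}
Assume Model (\ref{eq:model}). Then
\begin{enumerate}
\item[(a)] $\lim_{N\to\infty}M_N(c)=M(c)$ for every $c\ge1$;
\item[(b)] $\lim_{c\to\infty}\inf_NM_N(c)=\lim_{c\to\infty}M(c)=k+1$.
\end{enumerate}
\end{theorem}

Thus (\ref{eq:Wc}) attains the exact minimax constant as either $N$ or $c$ grows. Part (b) also shows that no estimator can replace $2k+3$ in Theorem \ref{thm:mse} by a constant smaller than $k+1$. Part (a) is in the spirit of the efficiency results of \cite{RobbinsZhang2000} and \cite{Zhang2005}.

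The estimator is also accurate uniformly in the cutoff.

\begin{theorem}\label{thm:unif}
Assume Model (\ref{eq:model}). Let $c_0\ge1$ and $S=E\sum_{i\in\cC(c_0)}\sigma_i^2$. Then
\[
E\sup_{c\ge c_0}\{\hat W(c)-W(c)\}^2\le144(k+1)^2S .
\]
\end{theorem}

This covers any cutoff chosen after looking at the data, including that of a step-up test. It also allows us to choose the cutoff. Let $\Gamma(\cC)$ be a known cost of acting on a set $\cC$, and let $U(c)=W(c)-\Gamma\{\cC(c)\}$ be the realized net benefit. Set $\hat W(\infty)=W(\infty)=0$, and let $\tilde c$ maximize $\hat W(c)-\Gamma\{\cC(c)\}$ over $[c_0,\infty]$. Since $\hat W$ is nondecreasing between consecutive values of $|t_i|$, it suffices to search over those values and $\infty$.

\begin{corollary}\label{cor:regret}
Under the conditions of Theorem \ref{thm:unif},
\[
E\Big\{\sup_{c\ge c_0}U(c)-U(\tilde c)\Big\}\le24(k+1)S^{1/2}.
\]
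\end{corollary}

With bounded variances, the regret is $O(N^{1/2})$ against the best cutoff in hindsight. These results do not contradict the lower bound of \cite{Chen2025}, which concerns thresholds that are fixed given the known variances. Such thresholds violate the condition of Theorem \ref{thm:iff}.

\section{Numerical studies}\label{sec:num}

With three replicates per unit, so that $k=2$, the risks have closed forms and no simulation is needed. The estimator is
\[
\hat W(c)=\sum_{i\in\cC(c)}|X_i|-\frac{2}{c^2}\sum_{i\notin\cC(c)}|X_i| .
\]
Take one unit with $\sigma=1$, and put $P=P(|t|\ge c)$ and $\gamma^2=c^2/(c^2+2)$. Since $s^2$ is standard exponential, $P(|t|<c\mid X)=\exp(-X^2/c^2)$. Given $|t|<c$, the law of $X$ is therefore $N(\gamma^2\theta,\gamma^2)$, and
\[
E\xi(c)^2=1-(1-P)\,E\{(X-\theta)^2-4X^2/c^4\mid|t|<c\}=P+\frac{2(1-P)}{c^2}.
\]
The ratio to $P$ is largest at $\theta=0$, where $P$ equals the test level $\alpha=1-\gamma$. This gives $M(c)=2+1/(1-\alpha)$.

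For comparison, consider the uncorrected estimator $\sum_{i\in\cC(c)}|X_i|$ when all means are zero and the variances are equal. Each term has mean $(2/\pi)^{1/2}(1-\gamma^2)$ and second moment $1-\gamma^3$. Its ratio to the benchmark is
\[
\frac{1-\gamma^3}{\alpha}+\frac2\pi(N-1)\,\alpha(2-\alpha)^2 .
\]
Table \ref{tab} compares the two estimators. At the usual levels, the proposed estimator stays within a factor of about three of a replication study for every $N$.

\begin{table}[h]
\centering
\begin{tabular}{|cc|ccc|c|}\hline
&&\multicolumn{3}{c|}{Uncorrected}&Proposed\\
$\alpha$&$c$&$N=10^2$&$N=10^3$&$N=10^4$&any $N$\\\hline
0.05&4.30&14.8&124&1210&3.05\\
0.01&9.92&5.47&28.2&255&3.01\\
0.001&31.6&3.25&5.54&28.4&3.00\\\hline
\end{tabular}
\caption{Mean squared error relative to a replication study, for $k=2$, zero means and equal variances. The last column is also the worst case over all parameters.}\label{tab}
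\end{table}

\section{Conclusion}\label{sec:conclusion}

Selection by $t$-statistics permits exact removal of the winner's curse from a single sample. The sample variance randomizes the selection enough for unbiased estimation, and it also supplies the information about $\sigma_i^2$ that the correction needs.

The results have limits. They rely on normality and on a separate variance estimate for each unit. The unbiasedness is unconditional, and the estimator needs the data of the units that were not selected. The constant in Theorem \ref{thm:mse} grows with $k$, so the method is best suited to many units with few replicates. For a fixed cutoff, unbiasedness does not require independence between units, but the error bounds do. We have not treated confidence intervals or a pooled variance estimate.

\appendix
\section{Technical proofs.}

When only one unit is involved, we omit its index and write $\varphi$ for the density of $X$. Model (\ref{eq:model}) is an exponential family whose natural statistic $(X_i,X_i^2+ks_i^2)_{i\le N}$ is a one-to-one function of the data. Its natural parameter ranges over an open set, so the data are complete.

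The density of $s^2$ is proportional to $v^{k/2-1}e^{-kv/(2\sigma^2)}$, and $\frac k2\int_w^\infty e^{-kv/(2\sigma^2)}dv=\sigma^2e^{-kw/(2\sigma^2)}$. By Fubini's theorem, every bounded or nonnegative measurable $\psi$ satisfies
\begin{equation}\label{eq:chi}
\sigma^2E\psi(s^2)=E\left\{\frac k2\,s^{2-k}\int_0^{s^2}\psi(w)\,w^{k/2-1}dw\right\}.
\end{equation}

\begin{lemma}\label{lem:id}
Let $h$ be a bounded measurable function on $\mathbb R$. Put $\bar h(t)=k\int_1^\infty h(ut)u^{-k-1}du$ and $J=\int_{-1}^1|h(u)-h(0)|\,|u|^{-1}du$. Then
\begin{equation}\label{eq:id1}
E\{(X-\theta)Xh(t)\}=E[s^2\{(k+1)\bar h(t)-kh(t)\}].
\end{equation}
If $J<\infty$, then also
\begin{equation}\label{eq:id2}
E\{(X-\theta)h(t)\}=E[ks\{\bar h(t)-h(t)\}/t],
\end{equation}
and $E|ks\{\bar h(t)-h(t)\}/t|\le k\sigma(2J+4\|h\|_\infty)$.
\end{lemma}

\noindent\textbf{Proof.} First let $h(t)=\I(t\ge c)$ with $c>0$. Then $\bar h(t)-h(t)=(t/c)^k\,\I(0<t<c)$. Integration by parts in $X$, given $s$, yields
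\begin{align*}
E\{(X-\theta)h(t)\}&=\sigma^2E\varphi(cs),\\
E\{(X-\theta)Xh(t)\}&=\sigma^2Eh(t)+\sigma^2E\{cs\,\varphi(cs)\}.
\end{align*}
For $j=0,1$, apply (\ref{eq:chi}) and substitute $x=cw^{1/2}$:
\[
\sigma^2E\{(cs)^j\varphi(cs)\}
=E\left\{ks^{2-k}c^{-k}\int_0^{cs}x^{j+k-1}\varphi(x)\,dx\right\}
=E\left[X^j\,\frac{ks}{t}\{\bar h(t)-h(t)\}\right].
\]
Applying (\ref{eq:chi}) given $X$, with $\psi(w)=\I(X\ge cw^{1/2})$, gives $\sigma^2Eh(t)=E\{s^2\bar h(t)\}$. Both identities follow for this $h$. They hold for $\I(t\le-c)$ by symmetry, and for constants by inspection.

Fix $\epsilon>0$ and take $h=\I_A$ with $A\subset[\epsilon,\infty)$. Each side of each identity is a finite signed measure in $A$, because $\bar h(t)/|t|\le1/\epsilon$. The two sides agree on half-lines, and hence on all Borel sets. The same is true on $(-\infty,-\epsilon]$. Thus the identities hold for every bounded $h$ that is constant near zero.

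For general $h$, replace $h$ by $h(0)$ on $(-\epsilon,\epsilon)$ and let $\epsilon\to0$. Dominated convergence gives (\ref{eq:id1}). For (\ref{eq:id2}), we use the dominating variable $ks\{\bar g(t)+g(t)\}/|t|$, where $g=|h-h(0)|$. Split $g=g_1+g_2$, with $g_1$ supported on $(-1,1)$ and $g_2$ on its complement. For any $f\ge0$,
\[
E\{sf(t)\}=\int f(u)\,E\{s^2\varphi(us)\}\,du\le\sigma\int f(u)\,du .
\]
Also $\int\bar g_1(u)|u|^{-1}du=\int g_1(u)|u|^{-1}du=J$, so $g_1$ contributes at most $2k\sigma J$ to the expectation. Finally, $\{\bar g_2(t)+g_2(t)\}/|t|\le4\|h\|_\infty$ and $Es\le\sigma$. This proves integrability and the stated bound. \qed

\vspace{2ex}
\noindent\textbf{Proof of Theorem \ref{thm:t}.} Apply (\ref{eq:id2}) to unit $i$, conditionally on $D_{-i}$. The bound in Lemma \ref{lem:id} and the condition $EJ_i<\infty$ allow us to integrate over $D_{-i}$. Summing over $i$ gives unbiasedness, and completeness gives uniqueness. \qed

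\vspace{2ex}
\noindent\textbf{Proof of Theorem \ref{thm:sure}.} Expanding the square and using $E\{(X_i-\theta_i)X_i\}=\sigma_i^2$,
\[
E(\hat\theta_i-\theta_i)^2=E(\hat\theta_i-X_i)^2+2E\{(X_i-\theta_i)X_ih_i\}-\sigma_i^2 .
\]
Apply (\ref{eq:id1}) conditionally on $D_{-i}$, and use $Es_i^2=\sigma_i^2$. \qed

\vspace{2ex}
\noindent\textbf{Proof of Theorem \ref{thm:iff}.} For a bounded nondecreasing function $g$ with Stieltjes measure $dg$, we have $E\{(X-\theta)g(X)\}=\sigma^2\int\varphi\,dg$. Let $\nu_i$ be the measure on the sample space obtained by integrating the Stieltjes measure of $G_i(\cdot,v,d)$ against Lebesgue measure in $(v,d)$. Let $p$ be the joint density of the data. By (\ref{eq:chi}),
\[
E\{(X_i-\theta_i)h_i\}=\sigma_i^{-2}E\{(X_i-\theta_i)G_i(X_i,s_i^2,D_{-i})\}=\int p\,d\nu_i<\infty .
\]
Put $\nu=\sum_i\nu_i$. An estimator $\sum_iX_ih_i-B$ is unbiased exactly when $B$ is integrable and $\int pB=\int p\,d\nu$ for all parameters.

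Both sides are Laplace transforms, on an open set, in a statistic that is one-to-one. By the uniqueness theorem for Laplace transforms, equality holds if and only if $B$ is a Lebesgue density of $\nu$. Since the $\nu_i$ are nonnegative, such a density exists if and only if every $\nu_i$ is absolutely continuous. By uniqueness of disintegration, this is equivalent to absolute continuity of $G_i(\cdot,v,d)$ for almost every $(v,d)$. The density of $\nu_i$ is then $\partial_xG_i$.

It remains to compare $G_i$ with $H_i$. Fix $d$, and let $\mu_w$ be the Stieltjes measure of $h_i(\cdot,w,d)$. A Borel set $A$ is null for the Stieltjes measure of $G_i(\cdot,v,d)$ if and only if $\mu_w(A)=0$ for almost every $w<v$. It is null for that of $H_i(\cdot,d)$ if and only if $\mu_w(A)=0$ for almost every $w>0$. Hence $G_i(\cdot,v,d)$ is absolutely continuous for almost every $v$ if and only if $H_i(\cdot,d)$ is. \qed

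\vspace{2ex}
For the remaining proofs, write
\[
\xi(c)=\sgn(X)(X-\theta)\,\I(|t|\ge c)-b(c),\qquad
b(c)=\frac{ks}{c}\left(\frac{|t|}{c}\right)^{k-1}\I(|t|<c).
\]
By (\ref{eq:id2}), $E\xi(c)=0$. For $c\ge1$, we also have $|\xi(c)|\le|X-\theta|+ks$.

\begin{lemma}\label{lem:mom}
Let $c\ge1$ and $\rho=\sigma^2P(|t|\ge c)$. Then
\begin{enumerate}
\item[(a)] $E\{(X-\theta)^2\I(|t|\ge c)\}\le(k+1)\rho$;
\item[(b)] $Eb(c)^2\le\min\{2k,\ \max(k^2/c^2,\,2/c)\}\,\rho$;
\item[(c)] $E\xi(c)^2\le(2k+3)\rho$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} By scaling, take $\sigma=1$. The density of $s$ is $q(y)=Ay^{k-1}e^{-ky^2/2}$ for a constant $A$. With $y=|x|/c$, let $\omega(x)=\int_0^yq(u)\,du$. Then $\rho=E\omega(X)$, $x\omega'(x)=yq(y)$, and
\begin{equation}\label{eq:omega}
Ay^ke^{-ky^2/2}\le k\,\omega(x)\le Ay^k .
\end{equation}
Put $Q=E\{X\omega'(X)\}$. We first show that
\begin{equation}\label{eq:Q}
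Q\le\min(k,1+c^2)\,\rho .
\end{equation}
The bound $Q\le k\rho$ follows from (\ref{eq:omega}). For the other, let $\phi$ be the standard normal density, and let $\tilde\varphi(u)=2\phi(u)\cosh(\theta u)e^{-\theta^2/2}$ be the density of $|X|$. A change of variable gives $Q=E\{cs\,\tilde\varphi(cs)\}$. The factor $\cosh(\theta u)$ is nondecreasing for $u\ge0$, and $\int_u^\infty\phi\ge u\phi(u)/(1+u^2)$. Therefore $u\tilde\varphi(u)\le(1+u^2)P(|X|\ge u)$, and
\[
Q\le E\{(1+c^2s^2)\I(|t|\ge c)\}.
\]
Since $P(|t|\ge c\mid s)$ decreases in $s$, Chebyshev's association inequality gives
\begin{equation}\label{eq:assoc}
E\{s^2\I(|t|\ge c)\}\le\rho .
\end{equation}
This proves (\ref{eq:Q}).

Stein's identity gives $E\{(X-\theta)X\omega(X)\}=\rho+Q$. Moreover, $\theta E\{(X-\theta)\omega(X)\}=\theta\,d\rho/d\theta\ge0$, because $\rho$ is even in $\theta$ and nondecreasing in $|\theta|$. Subtracting,
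\begin{equation}\label{eq:Z}
E\{(X-\theta)^2\I(|t|\ge c)\}\le\rho+Q,
\end{equation}
and (a) follows.

Let $k\ge2$ and $y=|X|/c$. Since $u^{3-k}\le y^{2-k}u$ for $u\ge y$,
\[
E\{b(c)^2\mid X\}=\frac{k^2}{c^2}Ay^{2k-2}\int_y^\infty u^{3-k}e^{-ku^2/2}du\le\frac k{c^2}\,yq(y).
\]
Thus $Eb(c)^2\le kQ/c^2$, and (\ref{eq:Q}) gives (b). The two terms of $\xi(c)$ have disjoint supports, so (\ref{eq:Z}) gives
\[
E\xi(c)^2\le\rho+(1+k/c^2)Q .
\]
If $c^2>k$, then $(1+k/c^2)Q\le2k\rho$. If $1\le c^2\le k$, then $(1+k/c^2)(1+c^2)=1+k+c^2+k/c^2\le2k+2$. This proves (c) for $k\ge2$.

Let $k=1$. Then $Eb(c)^2\le1/c^2$, while $\rho\ge(2/\pi)\arctan(1/c)\ge1/(2c)$. Hence $Eb(c)^2\le2\rho/c$. This gives (b) and, together with (a), also (c). \qed

\vspace{2ex}
\noindent\textbf{Proof of Theorem \ref{thm:mse}.} For any vector $a$, let $a^{(i)}$ be $a$ with coordinate $i$ set to zero. Applying the definition of a step-down cutoff once to $a$ and once to $a^{(i)}$ shows that
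\begin{equation}\label{eq:loo}
a_i<\hat c(a)\iff a_i<\hat c(a^{(i)}),\quad\text{and in that case }\hat c(a)=\hat c(a^{(i)}).
\end{equation}
Now take $a_i=|t_i|$ and put $c_i=\hat c(a^{(i)})$, which depends only on $D_{-i}$. The value $\xi_i(c)$ is the same for all $c\le a_i$. So (\ref{eq:loo}) gives $\xi_i(\hat c)=\xi_i(c_i)$, and $i\in\cC(\hat c)$ exactly when $a_i\ge c_i$. Conditioning on $D_{-i}$ and using Lemma \ref{lem:mom}(c),
\[
E\xi_i(\hat c)=0,\qquad E\xi_i(\hat c)^2\le(2k+3)\,\sigma_i^2P\{i\in\cC(\hat c)\}.
\]

Fix $i\ne j$, and let $c_{ij}$ be the cutoff when both coordinates are set to zero. Define
\[
\Delta_i=\xi_i(c_i)-\xi_i(c_{ij}),\qquad\Delta_j=\xi_j(c_j)-\xi_j(c_{ij}).
\]
We claim that $\Delta_i\Delta_j=0$. By symmetry, suppose that $a_i\ge a_j$, and apply (\ref{eq:loo}) to the vector $a^{(i)}$ and the coordinate $j$. If $a_j<c_{ij}$, then $c_i=c_{ij}$. Otherwise $a_i\ge a_j\ge\max(c_i,c_{ij})$. In both cases $\Delta_i=0$, which proves the claim. Expanding it,
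\[
\xi_i(c_i)\xi_j(c_j)=\xi_i(c_{ij})\xi_j(c_j)+\xi_i(c_i)\xi_j(c_{ij})-\xi_i(c_{ij})\xi_j(c_{ij}).
\]
The first term on the right has mean zero given $D_{-j}$. The other two have mean zero given $D_{-i}$. Hence the errors are uncorrelated, and summing their variances gives the bound. \qed

\vspace{2ex}
\noindent\textbf{Proof of Theorem \ref{thm:minimax}.} For one unit, write $\vartheta=(\theta,\sigma)$, $h=\sgn(t)\I(|t|\ge c)$ and $\rho(\vartheta)=\sigma^2P_\vartheta(|t|\ge c)$. Throughout, $\tilde W$ is an estimator whose worst-case ratio $M'$ is at most $M(c)+1$.

(a) Fix $\vartheta_0=(\theta_0,\sigma_0)$, with density $p_0$ and expectation $E_0$. Let $\xi_0$ be $\xi(c)$ with $\theta_0$ in place of $\theta$. Unbiasedness gives
\[
\mu(\vartheta):=E_\vartheta\xi_0=(\theta-\theta_0)E_\vartheta h .
\]
The likelihood ratios $L_\vartheta=p_\vartheta/p_0$ lie in $L^2(p_0)$ when $\sigma^2<2\sigma_0^2$. By completeness on this open set, the functions $L_\vartheta-1$ span a dense subspace of the mean-zero functions in $L^2(p_0)$. Fix a nonzero finite combination $\ell=\sum_ru_r(L_{\vartheta_r}-1)$.

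Let $\delta=N^{-1/4}$ and $|\tau|\le\delta$, with $N$ large. Let $\Pi_\tau$ put mass $2\delta|u_r|+\tau u_r$ at each $\vartheta_r$, and the remaining mass at $\vartheta_0$. The corresponding marginal density $f_\tau$ satisfies $\partial_\tau f_\tau=p_0\ell$ and $f_\tau\ge\{1-O(\delta)\}p_0$. Its Fisher information is therefore at most $\{1+O(\delta)\}E_0\ell^2$. The function $m(\tau)=\int\mu\,d\Pi_\tau$ is affine, with slope $E_0(\xi_0\ell)$.

Draw the $N$ parameters independently from $\Pi_\tau$. Then
\[
E\{\tilde W-W(c)\}^2\le M'N\{\rho(\vartheta_0)+O(\delta)\}.
\]
Also $W(c)-\theta_0\sum_ih_i=\sum_i(\theta_i-\theta_0)h_i$ is a sum of independent terms, each with mean $m(\tau)$ and variance $O(\delta)$. By Minkowski's inequality, the statistic $T=(\tilde W-\theta_0\sum_ih_i)/N$ satisfies
\[
[NE\{T-m(\tau)\}^2]^{1/2}\le\{M'\rho(\vartheta_0)\}^{1/2}+O(\delta^{1/2})
\]
uniformly in $\tau$.

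We use the van Trees inequality (\citealp{Gill1995}) with the prior density $\delta^{-1}\cos^2\{\pi\tau/(2\delta)\}$. For an affine target $m$ and $N$ independent observations, each with Fisher information at most $I$, it states that
\[
\sup_{|\tau|\le\delta}E\{T-m(\tau)\}^2\ge\frac{(m')^2}{NI+\pi^2/\delta^2}.
\]
Since $\delta^{-2}=o(N)$, we obtain
\[
\liminf_{N\to\infty}M_N(c)\ge\frac{\{E_0(\xi_0\ell)\}^2}{\rho(\vartheta_0)\,E_0\ell^2}.
\]
Let $\ell\to\xi_0$ in $L^2(p_0)$, and then take the supremum over $\vartheta_0$. The right side becomes $M(c)$.

(b) Parts (a) and (b) of Lemma \ref{lem:mom} give $\limsup_{c\to\infty}M(c)\le k+1$. For the lower bound, fix $N$ and $c>1$, and set $\vartheta_j=(0,\epsilon)$ for $j\ge2$. Then $W(c)=h_1\theta_1$, and for every $\vartheta_1$,
\begin{equation}\label{eq:one}
E(\tilde W-h_1\theta_1)^2\le M'\{\rho(\vartheta_1)+N\epsilon^2\}.
\end{equation}
Omit the index $1$, and put $\eta=c^{-1/2}$. Under $P_0$, let $\theta=0$ and $\sigma=1$. Under $P_1$, let $\sigma=\eta$ and $\theta\sim N(0,1-\eta^2)$. In both cases $X\sim N(0,1)$, independently of $s$. The likelihood ratio of the data is therefore
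\[
dP_1/dP_0=\eta^{-k}\exp\{-ks^2(\eta^{-2}-1)/2\}.
\]
Let $B=\{|t|\ge c\}$ and $g(x)=\exp\{-kx^2/(2c)\}$. The likelihood ratio is at most $\eta^{-k}$ everywhere. On $B$, where $s^2\le X^2/c^2$, it is at least $\eta^{-k}g(X)$. So, for any statistic $Y$,
\[
\|Y\|^2:=E_0\{Y^2g(X)\mid B\}\le\min\{E_0(Y^2\mid B),\,E_1(Y^2\mid B)\}.
\]
By (\ref{eq:one}) under $P_0$, $\|\tilde W\|\le\sqrt{M'}+o(1)$ as $\epsilon\to0$. On $B$ we have $|X|-h\theta=\sgn(X)(X-\theta)$. Hence (\ref{eq:one}) and Lemma \ref{lem:mom}(a), both averaged under $P_1$, give
\[
\|\tilde W-|X|\|\le\eta(\sqrt{M'}+\sqrt{k+1})+o(1).
\]
On the other hand, (\ref{eq:omega}) and $c^{-1}+c^{-2}\le2/c$ give
\[
\|X\|^2\ge\frac{E_0(|X|^{k+2}e^{-kX^2/c})}{E_0|X|^k}=(k+1)(1+2k/c)^{-(k+3)/2}.
\]
Apply the triangle inequality and let $\epsilon\to0$. We conclude that, for every $N$,
\[
\sqrt{M_N(c)}\ge\sqrt{k+1}\;\frac{(1+2k/c)^{-(k+3)/4}-c^{-1/2}}{1+c^{-1/2}} .
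\]
The right side tends to $\sqrt{k+1}$ as $c\to\infty$. \qed

\vspace{2ex}
\noindent\textbf{Proof of Theorem \ref{thm:unif}.} The processes $\xi_i(\cdot)$ are independent, centred and left-continuous. Let $e_i$ be independent random signs, and let $\|\cdot\|_2$ be the $L^2$ norm. By symmetrization,
\[
\Big\|\sup_{c\ge c_0}\Big|\sum_i\xi_i(c)\Big|\Big\|_2\le2\Big\|\sup_{c\ge c_0}\Big|\sum_ie_i\xi_i(c)\Big|\Big\|_2 .
\]
We condition on the data and treat the two terms of $\xi_i(c)$ separately. Write $a_i=|t_i|$.

The first terms form partial sums of $e_i\sgn(X_i)(X_i-\theta_i)\I(a_i\ge c_0)$, taken in decreasing order of $a_i$. By Doob's inequality and Lemma \ref{lem:mom}(a), their maximum has norm at most $2\{(k+1)S\}^{1/2}$.

For the second terms, put $m_i=\max(a_i,c_0)$ and $B_i=ks_ia_i^{k-1}m_i^{-k}$. Then
\[
b_i(c)=B_i(m_i/c)^k\,\I(a_i<c).
\]
In increasing order of $a_i$, the units with $a_i<c$ form an initial segment. On this segment, the weights $(m_i/c)^k$ are nondecreasing and lie in $[0,1]$. Summation by parts bounds $|\sum_ie_ib_i(c)|$ by twice the largest absolute partial sum of the $e_iB_i$.

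Now $B_i=b_i(c_0)$ if $a_i<c_0$, and $B_i\le ks_i$ otherwise. Lemma \ref{lem:mom}(b) and (\ref{eq:assoc}) give $\sum_iEB_i^2\le(2k+k^2)S$. By Doob's inequality, the supremum for the second terms has norm at most $4(k+1)S^{1/2}$. The total is at most
\[
2\{2(k+1)^{1/2}+4(k+1)\}S^{1/2}\le12(k+1)S^{1/2}.\qquad\qed
\]

\vspace{2ex}
\noindent\textbf{Proof of Corollary \ref{cor:regret}.} By the definition of $\tilde c$,
\[
\sup_{c\ge c_0}U(c)-U(\tilde c)\le2\sup_{c\ge c_0}|\hat W(c)-W(c)| .
\]
Take expectations and apply Theorem \ref{thm:unif}. \qed

\end{document}
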